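# The optimal Betti number bound for quantum cyclotomic orders of 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cochran and Melvin proved that the quantum $SO(3)$ invariant at a prime $p=2n+3$ has order at least $nb/3$, where $b$ is the mod $p$ first Betti number. We improve this to $n\lceil b/3\rceil$, which is optimal for every $b$ and $p$. We also prove Betti number bounds at composite odd levels and for all simple Lie algebras.

## 1. Results

Let $M$ be a closed connected oriented 3-manifold and $\Gamma\subset M$ a colored framed link, possibly empty. Put $b_p(M)=\dim H_1(M;\mathbb F_p)$. For odd $r=2n+3$, let $\tau_r(M,\Gamma)$ be the quantum $SO(3)$ invariant at a primitive $r$-th root of unity $\zeta$. When $r=p$ is prime, let $\mathfrak o_p(M,\Gamma)$ be its $(1-\zeta)$-adic order.

**Previous results.**

* Cochran and Melvin [CM, Theorem 4.3] proved $\mathfrak o_p(M)\ge nb_p/3$, and $\mathfrak o_p(M)\ge n$ if $b_p>0$. These bounds are optimal when $b_p\le3$ or $3\mid b_p$. Their Remark 5.2 leaves open whether $\lceil nb_p/3\rceil$ is attained for the other Betti numbers, and proposes candidates for $b_p=4,5$. To my knowledge, no better bound in terms of $b_p$ has appeared.
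* Gilmer and Masbaum [GM, Theorem 15.1] proved $\mathfrak o_p(M,\Gamma)\ge n\,c(M)$, where $c$ is the cut number, and Gilmer [G1] gave a mod $p$ version. The cut number can be $1$ with $b_1$ arbitrarily large [Har]. Gilmer [G2] left open whether the methods of [CM] apply to $j_p(M)=\min_\Gamma\mathfrak o_p(M,\Gamma)$.
* Integrality is known at composite levels [BCL], and for other Lie algebras at prime levels [Le]. I know of no bound growing with the Betti number in either setting.

**Theorem A.** *For every prime $p=2n+3\ge5$,*
$$\mathfrak o_p(M,\Gamma)\ \ge\ n\left\lceil \frac{b_p(M)}3\right\rceil .$$
*For every $b$ there is an $M$ with $H_1(M)=\mathbb Z^b$ for which equality holds for all $p$, with $\Gamma=\emptyset$.*

This settles the question in [CM]. For $p\ge11$, their bound is never attained when $b_p\ge4$ and $3\nmid b_p$. For example, the minimum for $b_p=4$ is $2n$, not $\lceil 4n/3\rceil$. The theorem also gives the optimal Betti number bound for $j_p$. Bounds that use further information, such as the cut number or Milnor degree, can still be stronger for particular manifolds.

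**Theorem B.** *Let $r\ge3$ be odd, let $p\mid r$ be prime, and let $v$ be a valuation of $\overline{\mathbb Q}$ with $v(p)=1$. If $H_1(M)$ surjects onto $(\mathbb Z/r)^b$, then*
$$v(\tau_r(M,\Gamma))\ \ge\ \frac b3\left(\frac{v(r)}2-\frac1{p-1}\right).$$

The slope is positive unless $p=3$ and $9\nmid r$. In that case no bound growing with $b$ exists (§6).

**Theorem C.** *Let $\mathfrak g$ be a simple Lie algebra with Weyl group $W$, Cartan matrix $(a_{ij})$, lacing number $d$ and dual Coxeter number $h^\vee$. Let $p\ge dh^\vee$ be a prime not dividing $|W|\det(a_{ij})$, and put $n_{\mathfrak g}=(p\operatorname{rk}\mathfrak g-\dim\mathfrak g)/2$. The projective invariant $\tau^{P\mathfrak g}_p(M)$, normalized as in §7, has order at least $n_{\mathfrak g}b_p(M)/3$. Equality holds for connected sums of 3-tori.*

The main new idea, used for Theorem A, is to treat surgery components three at a time. A characteristic $p$ identity (§4) rewrites three Kirby colors in a form that gains a factor of order $n$ term by term. One further component then gains another full $n$.

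## 2. Preliminaries

Put $t=\exp(\hbar/4)$, $s=t^2$, $\{k\}=s^k-s^{-k}$, $[k]=\{k\}/\{1\}$ and $\lambda_k=s^k+s^{-k}$. We use $U=U_\hbar(\mathfrak{sl}_2)$ with the conventions of [H]:
$$K=s^H,\qquad \Delta E=E\otimes1+K\otimes E,\qquad \Delta F=F\otimes K^{-1}+1\otimes F,$$
$$\mathcal R=t^{H\otimes H}\sum_{i\ge0} s^{i(i-1)/2}F^{(i)}\otimes e^i,\qquad e=\{1\}E,\quad F^{(i)}=F^i/[i]!.$$
Let $V_k$ be the simple module of dimension $k+1$. The colored Jones polynomial $J$ lies in $\mathbb Z[t^{\pm1}]$. By cabling, colors are polynomials in $z=V_1$, so we may assume that $\Gamma$ is colored by $V_1$.

At $t=\zeta$, put
$$\omega=\sum_{k=0}^n[k+1]V_k,\qquad \mathcal D^2=-r/\{1\}^2.$$
If $M$ is surgery on an $\ell$-component link $L$, let $\langle L,\Gamma\rangle$ be $J_{L\cup\Gamma}$ with $L$ colored by $\omega$. Up to a root of unity,
$$\tau_r(M,\Gamma)=\mathcal D^{-\ell}\langle L,\Gamma\rangle. \tag{1}$$
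At a prime level, $\mathcal D$ has order $n$, and (1) differs from the normalization of [CM] by a unit.

We use the following standard facts at $t=\zeta$; see [KM, KL].

* **(S1)** Tilting modules modulo negligible morphisms form a semisimple ribbon category $\mathcal C$, with simple objects $V_0,\dots,V_{r-2}$ and twists $\zeta^{k(k+2)}$. We have $V_{r-2}\otimes V_k\cong V_{r-2-k}$, and double braiding with $V_{r-2}$ is trivial.
* **(S2)** A zero-framed meridian colored by $\omega$ acts on $V_k$, $0\le k\le n$, as $\mathcal D^2\delta_{k0}$.
* **(S3)** Blowing up an $\omega$-colored $\pm1$-framed unknot multiplies an evaluation by $\mathcal D$ times a root of unity.

The next reduction uses the idea of congruence, due to Lackenby and Gilmer; see [G1].

**Lemma 1.** *Suppose $H_1(M)$ surjects onto $(\mathbb Z/r)^b$. In evaluating (1), we may assume that $L$ has zero pairwise linking numbers and at least $b$ zero framings. If $b>0$, we may also assume that one zero-framed component is unknotted.*

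*Proof.* For each odd prime power $p^a$ exactly dividing $r$, the linking matrix can be diagonalized over $\mathbb Z/p^a$ by a change of basis of determinant $1$. At least $b$ diagonal entries vanish, and we place them first. The Chinese remainder theorem and the surjectivity of $SL_\ell(\mathbb Z)\to SL_\ell(\mathbb Z/r)$ let us realize these changes simultaneously by handle slides.

By (S1), the evaluation is unchanged if we add $\pm r$ to a framing or insert $\pm r$ full twists in two strands. These moves remove all entries divisible by $r$.

Finally, unknot a zero-framed component by blowing up circles around pairs of its oppositely oriented strands. The new circles have linking number zero with all other components. ∎

Let $\mathcal U$ be the $\mathbb Z[t^{\pm1}]$-algebra generated by $K^{\pm1}$, $e$ and the $F^{(i)}$. It is spanned by the elements $F^{(a)}K^be^{a'}$ [H, §2.3]. We need an easy variant of Habiro's integrality theorem [H, §4].

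**Lemma 2.** *Let $T$ be a bottom tangle or string link whose $\ell$ arcs have zero linking matrix, including framings. Allow arbitrary additional closed components colored by $V_1$. The universal invariant has the form $J_T=\sum_{i\ge0}J_i$, where $J_i$ lies in the ideal of $\mathcal U^{\otimes\ell}$ generated by the $i$-th powers of the $\ell$ copies of $e$.*

*Proof.* Expand $\mathcal R^{\pm1}$ at each crossing. Move all factors $t^{\pm H\otimes H}$ to the ends of the components, cutting each closed component at a base point. Since
$$t^{H\otimes H}(e\otimes1)=(e\otimes K)\,t^{H\otimes H},$$
and similarly for $F$, this introduces only powers of $K$ and $t$.

The collected factor is $t^{\sum l_{ij}H_iH_j}$, where $(l_{ij})$ is the linking matrix. Its terms involving only arcs vanish. On a closed component $H_j=\pm1$, so the other terms give powers of $K_i$ and $t$. Group the summands by the largest summation index at a crossing between arcs. ∎

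## 3. A divisibility estimate at generic $t$

Let $\Sigma$ be a disc with either one hole or three holes in a row. A *pattern* is a linear combination of $V_1$-colored framed links in $\Sigma\times[0,1]$. Patterns multiply by stacking.

For an interval $I$ of holes, let $z_I$ be the round curve enclosing them. Put
$$\eta=t-t^{-1},\qquad c_I=\frac{z_I-[2]}{\eta^2},\qquad y=c_{12}c_{23}-c_{23}c_{12}.$$
For three holes, the *letters* are $c_1,c_2,c_3,c_{12},c_{23},c_{123},y$. For one hole, the only letter is $c_1$. It is essential that $y$ counts as a single letter.

Let $L_0$ be a zero-framed unknot. The Kauffman bracket reduces any linear combination $X$ of links in its complement to a polynomial $f_X(t,z)$ in the meridian. If $L_0$ has color $V_k$, then
$$J_{L_0\cup X}=[k+1]\,f_X(t,\lambda_{k+1}). \tag{2}$$

**Proposition 3.** *Embed several such surfaces disjointly in $S^3\setminus(L_0\cup\Gamma)$. Assume that $L_0$ and the curves around the individual holes, with their surface framings, have zero linking matrix. Let $X$ consist of $\Gamma$ and a word in the letters on each surface, with total length $N$. Then*
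$$f_X\in(t-1)^{-N}\,\mathbb Z[t^{\pm1},(t+1)^{-1}][z].$$

*Proof.* The only denominators are powers of $\eta$, so it suffices to bound the pole at $t=1$. Parallel copies of the surfaces satisfy the same linking hypothesis. We may therefore assume that there are $N$ surfaces, each carrying one letter.

Present each surface as a disc with bands. The band cores and $L_0$, cut open, form a bottom tangle $T$ with closed components $\Gamma$.

Call a tensor product of words in $F,\hbar E,\hbar H$ a *monomial*. Its *height* is its number of factors $\hbar E$ and $\hbar H$. By Lemma 2, $J_T$ is a series of monomials over $\mathbb Q[[\hbar]]$, with finitely many terms of each height.

A pattern $Y$ on a surface with $g$ holes defines a functional $\phi_Y$ on $U^{\otimes g}$: evaluate $Y$ in the standard embedding, letting the $j$-th tensor factor act on the strands in the $j$-th band. By the cabling property of the universal invariant, inserting the patterns amounts to applying their functionals to $J_T$. Each $\phi_Y$ vanishes on monomials of nonzero total weight.

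We claim that the functional of each letter takes monomials into $\hbar^{-1}\mathbb Q[[\hbar]]$.

For $Y=z_I-[2]$, the only monomial of weight zero and height zero is $1$, and $\phi_Y(1)=0$. Thus all values are divisible by $\hbar$. This proves the claim for $c_I$.

Now let $Y=z_{12}z_{23}-z_{23}z_{12}=\eta^4y$. Its two terms differ by crossing changes, so $\phi_Y\equiv0\pmod\hbar$ on all of $U^{\otimes3}$. If one tensor factor is $1$, we may fill in the corresponding hole. The curves $z_{12}$ and $z_{23}$ can then be made disjoint, so $\phi_Y$ vanishes.

It remains to consider monomials of weight zero with three nonempty words. Such a monomial has at least three factors, with equally many $E$'s and $F$'s, so its height is at least $2$. Hence $\phi_Y$ is divisible by $\hbar^3$ on it. This proves the claim.

After applying all $N$ functionals, we obtain on $L_0$ an element $\hbar^{-N}u$, where $u$ is a series of monomials over $\mathbb Q[[\hbar]]$. This element is the invariant of a tangle with one arc, so it acts on $V_k$ as the scalar $f_X(t,\lambda_{k+1})$.

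Compute this scalar on a highest weight vector $w$. With $x=k\hbar$,
$$\hbar H\,F^jw=(x-2j\hbar)F^jw,\qquad \hbar E\,F^jw=\hbar[j][k-j+1]F^{j-1}w.$$
Both coefficients lie in the maximal ideal of $\mathbb Q[[\hbar,x]]$. Since this holds for every $k$,
$$\hbar^N f_X\bigl(\exp(\hbar/4),\,2\cosh((x+\hbar)/2)\bigr)\in\mathbb Q[[\hbar,x]].$$
If $f_X\neq0$, write $f_X=(t-1)^jf_0$ with $f_0(1,z)$ finite and nonzero. Then $f_0(1,2\cosh(x/2))\ne0$, so $j\ge-N$. ∎

## 4. The three-handle identity

In §§4–5, $r=p\ge5$ is prime and $t=\zeta$. Let $\mathcal O=\mathbb Z_{(p)}[\zeta]$. This is a discrete valuation ring with uniformizer $\eta$ and residue field $\mathbb F_p$.

**Proposition 4.** *Let $\Sigma$ have three holes. There is an $\mathcal O$-linear combination $\Pi$ of words of length at most $2n$ such that*
$$\omega(z_1)\,\omega(z_2)\,\omega(z_3)\qquad\text{and}\qquad\mathcal D^6\,\Pi$$
*have the same evaluation, for every embedding of $\Sigma$ in $S^3$ and every colored link in its complement.*

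Expanding the three factors separately would give length $3n$. The saving comes from the following invariant theory.

### 4.1. A lemma in characteristic $p$

Let $\mathfrak s=\mathfrak{sl}_2(\mathbb F_p)$, and let $G$ be the algebraic group $SL_2$. Put
$$S=\operatorname{Sym}(\mathfrak s)^{\otimes3}=\mathbb F_p[E_i,H_i,F_i:1\le i\le3].$$
Grade $S$ by multidegrees $\nu\in\mathbb Z^3$, and let $\partial$ be the diagonal action of $\operatorname{ad}E$. Set
$$Q_{ij}=H_iH_j+2E_iF_j+2F_iE_j,\qquad \Theta=\det(E_i,H_i,F_i)_{i=1,2,3}.$$
The fundamental theorems for $SO_3$, valid in every characteristic other than $2$ [DP], give
$$\mathcal P:=S^G=\mathbb F_p[Q_{ij},\Theta]/(\det Q+4\Theta^2).$$
Let $\mathcal F\subset\mathcal P$ be spanned by the products of at most $2n$ of the seven generators.

**Lemma 5.** *If $\nu\in[0,2n]^3$, then $\mathcal P_\nu\subset\mathcal F_\nu+\partial S_\nu$.*

*Proof.* **Step 1: $\operatorname{Sym}^{p-2}\mathfrak s$ is free over $\mathbb F_p[\partial]/(\partial^p)$.** We have $\partial E=0$, $\partial H=-2E$ and $\partial F=H$, so $\partial^p=0$. Suppose $f=\sum H^jf_j(E,F)$ has degree $p-2$ and $\partial f=0$. The recursion
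$$2(j+1)Ef_{j+1}=\frac{d f_{j-1}}{dF}$$
shows that $f$ is even in $H$.

Substitute $F=(Q-H^2)/4E$. In the coordinates $E^{\pm1},Q,H$, we have $\partial=-2E\,d/dH$, and $f$ is even in $H$ of degree less than $2p$. Thus $f$ is independent of $H$. Being a polynomial, it is a combination of the $E^{p-2-2j}Q^j$ with $0\le j\le n$.

So $\partial$ has at most $(p-1)/2$ Jordan blocks on a space of dimension $p(p-1)/2$. All blocks therefore have size $p$.

The tensor product of a free module with any module over this Hopf algebra is free. Since $\partial\mathcal P=0$, we get
$$\mathcal P_\nu\subset\partial S_\nu\quad\text{if some }\nu_i=p-2=2n+1. \tag{3}$$

**Step 2: the action of $\mathfrak{gl}_3$.** The polarization operators on the three indices commute with $\partial$ and preserve $\mathcal P$ and $\mathcal F$. Hence
$$\mathcal W=\mathcal P/(\mathcal F+\mathcal P\cap\partial S)$$
is a graded $\mathfrak{gl}_3$-module.

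Suppose the lemma fails. Choose the lexicographically largest $\mu\in[0,2n]^3$ with $\mathcal W_\mu\ne0$. A raising operator sends $\mu$ to a larger element of this box, or to a multidegree with an entry $-1$ or $2n+1$. By (3), all raising operators kill $\mathcal W_\mu$.

The Capelli determinant $Z(u)\in U(\mathfrak{gl}_3)[u]$ is central and defined over $\mathbb Z$. On a vector of weight $\mu$ killed by the raising operators, it acts as
$$\chi_\mu(u)=(u+\mu_1+2)(u+\mu_2+1)(u+\mu_3).$$

**Step 3: comparison with characteristic zero.** Define $\mathcal P$ and $\mathcal F$ over $\mathbb Z_{(p)}$ by the same presentation. The monomials not divisible by $Q_{11}Q_{22}Q_{33}$ form a basis of $\mathcal P$. Reduction to this basis never increases the number of factors, so $\mathcal P/\mathcal F$ is free and commutes with base change.

Over $\mathbb Q$, the classical decomposition of $\operatorname{Sym}(\operatorname{Sym}^2\mathbb Q^3)$ shows that $\mathcal P$ is the direct sum of the simple modules with highest weight vectors
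$$Q_{11}^a(Q_{11}Q_{22}-Q_{12}^2)^b\Theta^c,$$
of weight $\kappa=(2a+2b+c,\,2b+c,\,c)$. If $\kappa_1\le2n$, this module lies in $\mathcal F$.

Consequently $\prod_\kappa(Z(u)-\chi_\kappa(u))$ annihilates the part of $\mathcal P/\mathcal F$ of total degree $|\mu|$, where $\kappa$ runs over these weights with $|\kappa|=|\mu|$ and $\kappa_1>2n$. By freeness this remains true modulo $p$. Applying it to $\mathcal W_\mu$ gives $\chi_\mu\equiv\chi_\kappa\pmod p$ for one such $\kappa$.

Thus the multisets $\{\mu_1+2,\mu_2+1,\mu_3\}$ and $\{\kappa_1+2,\kappa_2+1,\kappa_3\}$ agree modulo $p$. The first lies in $[0,p-1]$, the second is nonnegative, and their sums agree. They are therefore equal. This forces $\kappa_1\le p-3=2n$, a contradiction. ∎

### 4.2. Proof of Proposition 4

**Trace coordinates.** For $\mathbf k\in[0,n]^3$, pass strands colored by $V_{k_1},V_{k_2},V_{k_3}$ through the holes. A pattern $X$ then acts by an endomorphism $\rho_{\mathbf k}(X)$ of $V_{\mathbf k}=V_{k_1}\otimes V_{k_2}\otimes V_{k_3}$.

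The curve $z_I$ acts by the Casimir $\{1\}^2FE+sK+s^{-1}K^{-1}$ on the factors in $I$. Hence $c_I$ acts by
$$(t+t^{-1})^2FE+\frac{(t^{H+2}-t^{-H-2})(t^H-t^{-H})}{\eta^2}.$$
This preserves the standard $\mathcal O$-lattice. Modulo $\eta$, it is the classical Casimir $C=4FE+H(H+2)$ acting on the factors in $I$, which we denote by $C_I$.

Let $B$ be the fusion basis of $\prod_{\mathbf k}\operatorname{End}_{\mathcal C}(V_{\mathbf k})$. Its elements are the admissible composites
$$V_{\mathbf k}\to V_j\otimes V_{k_3}\to V_l\to V_{j'}\otimes V_{k_3}\to V_{\mathbf k}.$$
They are built from cups, caps and Jones–Wenzl projectors on at most $p-2$ strands. So they are defined over $\mathcal O$, and their reductions commute with $G$.

Their Gram matrix for the quantum trace has one nonzero entry in each row and column. By the theta formula [KL], each such entry is, up to a unit, a ratio of products of quantum integers $[a]$ with $0<a<p$. The Gram matrix is therefore invertible over $\mathcal O$.

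For a tuple $x$ of lattice endomorphisms, set $\operatorname{Tr}(x)=(\operatorname{tr}_q(x\beta))_{\beta\in B}$. We will prove:
$$\text{the vectors }\operatorname{Tr}\rho(w),\text{ for words }w\text{ of length}\le2n,\text{ span }\mathcal O^B. \tag{4}$$

**Reduction modulo $\eta$.** By Nakayama's lemma, it suffices to prove (4) over $\mathbb F_p$. There the quantum trace is the ordinary trace, so $\operatorname{Tr}$ kills commutators with the diagonal action of $E$.

Let $U_{\le2n}$ be the part of $U(\mathfrak s)$ of PBW degree at most $2n$. The map
$$U_{\le2n}\longrightarrow\prod_{k=0}^n\operatorname{End}(\overline V_k)$$
is a split surjection of $G$-modules. Indeed, $\operatorname{End}(\overline V_k)=\bigoplus_{j\le k}\overline V_{2j}$, with highest weight vectors $E^j$, and the Casimir values $k(k+2)$ are distinct for $0\le k\le n$. So the sum of the simple submodules generated by the $C^iE^j$ with $i+j\le n$ maps isomorphically onto the product.

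It follows that $\operatorname{Tr}$ maps $(U_{\le2n}^{\otimes3})^G$ onto $\mathbb F_p^B$. Since $2n<p$, symmetrization identifies this space with $\bigoplus_{\nu\in[0,2n]^3}\mathcal P_\nu$.

The symmetrizations of the seven generators are linear combinations of reduced letters:
$$Q_{ii}\mapsto C_i,\qquad 2Q_{12}\mapsto C_{12}-C_1-C_2,\qquad 2Q_{23}\mapsto C_{23}-C_2-C_3,$$
$$2Q_{13}\mapsto C_{123}-C_{12}-C_{23}+C_2,\qquad 16\,\Theta\mapsto\pm[C_{12},C_{23}].$$

Take $f\in\mathcal P_\nu$, and write $f=f'+\partial f''$ as in Lemma 5. The symmetrization of $\partial f''$ is killed by $\operatorname{Tr}$. The symmetrization of $f'$ is a combination of words of length at most $2n$, plus an element of $(U_{\le2n}^{\otimes3})^G$ of smaller total degree. Induction on total degree proves (4).

**Return to topology.** By (4), we can choose $\Pi$ with $\rho_{\mathbf k}(\Pi)=\delta_{\mathbf k,0}$ in $\mathcal C$ for all $\mathbf k\in[0,n]^3$. By (S2), the pattern
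$$X=\omega(z_1)\omega(z_2)\omega(z_3)-\mathcal D^6\Pi$$
acts as zero for these colors. By (S1) and naturality, it acts as zero when any three objects of $\mathcal C$ pass through the holes.

If $\Sigma$ is standardly embedded, every exterior link can be arranged to cross the thickened disc only in vertical strands through the holes. Hence $X$ evaluates to zero. Any other embedding can be made standard by crossing changes and full twists of its bands. By (S3), these only modify the exterior link and multiply the evaluation by a nonzero scalar. ∎

## 5. Proof of Theorem A

For $b=b_p(M)=0$, the bound is the known integrality theorem [BCL]. Suppose $b>0$, and put $g=\lceil b/3\rceil-1$, so that $3g+1\le b$. Take $L$ as in Lemma 1, with zero-framed unknotted component $L_0$.

Group $3g$ other zero-framed components into triples. Band together the framing annuli of each triple to form a disc with three holes. By Proposition 4, replace its three colors $\omega$ by $\mathcal D^6\Pi$. Each resulting term has a coefficient of order at least $6n$ and a word of length at most $2n$.

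There remain $\ell-1-3g$ components other than $L_0$. For one with framing $a$, change the framing to zero and the color to
$$\omega_a=\sum_{k=0}^n\zeta^{ak(k+2)}[k+1]V_k=\sum_{j=0}^n(a|j)\,(z-[2])^j. \tag{5}$$
Ohtsuki's estimate [CM, Proposition 3.6] says that $(a|j)$ has order at least $n-j$. Since $(z-[2])^j=\eta^{2j}c_1^j$, the word of length $j$ has a coefficient of order at least $n+j$.

By Proposition 3, each letter costs at most one in order. So everything outside $L_0$ reduces to a polynomial
$$f(z)\in\eta^{\,4ng+n(\ell-1-3g)}\,\mathcal O[z].$$
By (2),
$$\langle L,\Gamma\rangle=\sum_{k=1}^{n+1}[k]^2f(\lambda_k)=\frac1{2\{1\}^2}\sum_{x^p=1}(x-x^{-1})^2f(x+x^{-1}).$$
Summing any power of $x$ over the $p$-th roots of unity gives $0$ or $p$. This last step therefore gains order $(p-1)-2=2n$. By (1),
$$\mathfrak o_p(M,\Gamma)\ge2n+4ng+n(\ell-1-3g)-n\ell=n(g+1).$$

For sharpness, consider $S^1\times S^2$, zero surgery on the Whitehead link, and $T^3$. Their first homology groups are $\mathbb Z,\mathbb Z^2,\mathbb Z^3$, and each has order exactly $n$ [CM, Theorem 5.1]. Orders add under connected sum. The sum of one of these with $g$ copies of $T^3$ attains the bound. For $b=0$, take $S^3$. ∎

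## 6. Composite levels

Write $x_+=\max(x,0)$. We use Habiro's basis [H, §6]:
$$P_k=\prod_{i=0}^{k-1}(z-\lambda_{2i+1}),\qquad V_{j-1}=\sum_k{j+k\brack 2k+1}P_k.$$

**Proposition 6.** *Let $L$ have zero linking matrix, and let $m\ge1$ be odd. At each primitive $m$-th root of unity $\xi$, the Laurent polynomial $J_{L\cup\Gamma}(P_{k_1},\dots,P_{k_\ell})$ vanishes to order at least*
$$\sum_i\left(\Bigl\lfloor \frac{k_i}m\Bigr\rfloor+\frac13\Bigl(\Bigl\lfloor \frac{k_i+1}m\Bigr\rfloor-1\Bigr)_+\right).$$

*Proof.* **Step 1: expansions.** Put $t=\xi\exp\epsilon$ and $f=\{1\}F$. Let $A$ be the $\mathbb C[[\epsilon]]$-algebra generated by $e,f,K^{\pm1}$. The elements
$$\mathsf e=e^m,\qquad\mathsf f=f^m,\qquad\mathsf k=K^m-1$$
are central modulo $\epsilon$, and satisfy the De Concini–Kac relations [DK]
$$[\mathsf e,\mathsf f]\equiv\epsilon\gamma(K^m-K^{-m}),\quad[\mathsf k,\mathsf e]\equiv\epsilon\gamma' K^m\mathsf e,\quad[\mathsf k,\mathsf f]\equiv-\epsilon\gamma' K^m\mathsf f\pmod{\epsilon^2}, \tag{6}$$
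with nonzero constants $\gamma,\gamma'$.

For a monomial $\mathbf b=f^aK^b\mathsf k^ce^{a'}$ with $0\le b<m$, put
$$l(\mathbf b)=\lfloor a/m\rfloor+c+\lfloor a'/m\rfloor.$$
Extend $l$ additively to tensor products. Up to a unit, $\epsilon^{-l(\mathbf b)}\mathbf b$ equals $F^{(a)}K^b(\mathsf k/\epsilon)^cE^{(a')}$.

On $V_1^{\otimes N}$, the operator $E^{(a)}$ is, up to a power of $s$ depending only on $a$, a sum over $a$-element sets $I$ of positions. The summand applies $K^{\#\{x\in I:x>i\}}$ at position $i$, followed by $E$ if $i\in I$. For $F^{(a)}$, use $K^{-\#\{x\in I:x<i\}}$ and $F$.

Thus the elements $\epsilon^{-l(\mathbf b)}\mathbf b$ act integrally on $\bigoplus_NV_1^{\otimes N}$. They are also linearly independent there modulo $\epsilon$. To see this, choose $a+a'$ maximal in a relation, and take matrix entries that raise $a'$ positions and lower $a$ others. This gives a relation among the independent functions $w\mapsto\xi^{2bw}w^c$ on $\mathbb Z$.

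Present $L$ as the closure of a string link $T$, with closed components $\Gamma$. By Lemma 2, the operator $J_T$ has a unique expansion over $\mathbb C$ in terms $\epsilon^{-j}\mathbf b$. Here $d=l(\mathbf b)-j\ge0$, and there are finitely many terms for each $d$. The spanning set of $\mathcal U$ shows that every term satisfies
$$j\le\sum_i\lfloor a_i/m\rfloor. \tag{7}$$

**Step 2: every term satisfies $l\ge3j$.** The operator $J_T$ commutes with the diagonal action, so it is killed by the derivation
$$X=\epsilon^{-1}[\Delta^{(\ell)}(e^m),\ \cdot\ ].$$
Modulo $\epsilon$, the element $\Delta^{(\ell)}(e^m)\equiv\sum_iK_1^m\cdots K_{i-1}^m\mathsf e_i$ is central. So $X$ preserves $A^{\otimes\ell}$ and does not increase $j$. It does not decrease $d$, because $\epsilon^{-1}e^m$ acts integrally.

Suppose some term has $l<3j$, that is, $d<2j$. Among such terms choose $d$ minimal, and then $j$ maximal. Let $x$ be the component of $J_T$ in this bidegree. No other component contributes to this bidegree of $XJ_T$. Hence $x$ is killed by the bidegree-preserving part $X_0$ of $X$.

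The associated graded of $A^{\otimes\ell}/\epsilon$ for $l$ is $\mathfrak u\otimes\mathbb C[\mathsf f_i,\mathsf k_i,\mathsf e_i]$, with $\mathfrak u$ finite-dimensional. By (6) and the Leibniz rule, $X_0=X'\otimes1+1\otimes\delta$. Here $\delta$ is the derivation that, up to nonzero constants, sends
$$\mathsf f_i\mapsto\mathsf k_i\mapsto\mathsf e_i\mapsto0.$$

The contractions of $\epsilon^jx$ with $\mathfrak u^*$ therefore span a nonzero $\delta$-stable space of polynomials of degree $l$. By (7), this space lies in $(\mathsf f_1,\dots,\mathsf f_\ell)^j$. By stability, for each $c=0,1,2$ it lies in the $j$-th power of the ideal generated by the forms $\exp(c\delta)\mathsf f_i$.

These $3\ell$ linear forms are a system of coordinates. In them, every monomial that occurs has degree at least $j$ in each of three disjoint sets of variables. So $l\ge3j$, a contradiction.

**Step 3: traces.** Only monomials with $a=a'$ have nonzero trace. The description of divided powers in Step 1 gives, up to a unit depending only on $a$,
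$$\operatorname{tr}_{V_1^{\otimes N}}(f^aK^be^a)=s^{ab}\{a\}!^2\,h_{N-a}(\lambda_{b-a},\lambda_{b-a+2},\dots,\lambda_{b+a}).$$
The complete symmetric polynomial $h_{N-a}$ is the divided difference of $z^N$ at these nodes.

For $P_k$, this divided difference is zero if $a>k$. Otherwise it equals ${k\brack a}G_a(b)$, where
$$G_a(b)=\prod_{i=0}^{k-a-1}\Bigl\{\frac{b+a+1}2+i\Bigr\}\Bigl\{\frac{b-a-1}2-i\Bigr\}.$$
This follows by induction on $a$ from $G_0(b)=P_k(\lambda_b)$ and
$$G_a(b+1)-G_a(b-1)=\{b\}\{k-a\}G_{a+1}(b),\qquad\lambda_{b+a+1}-\lambda_{b-a-1}=\{b\}\{a+1\}.$$
So, up to the same unit,
$$\operatorname{tr}_{P_k}(f^aK^be^a)=\frac{\{a\}!\,\{k\}!}{\{k-a\}!}\,s^{ab}G_a(b).$$

Put $\alpha=\lfloor a/m\rfloor$ and $\beta=\lfloor(k-a)/m\rfloor$. The fraction has order $\alpha+\lfloor k/m\rfloor-\beta$. For every integer $b$, $G_a(b)$ has order at least $2\beta$.

Inserting $\mathsf k^c$ takes the $c$-th difference in $b$, with step $m$, of $s^{ab}G_a(b)$. This is a Laurent polynomial in $s^b$, so the difference has order at least
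$$\max(2\beta,c)\ge\tfrac43\beta+\tfrac13c.$$
Passing to the quantum trace only shifts $b$ and multiplies by a unit. Since $l=2\alpha+c$, the order of the quantum trace minus $l/3$ is at least $\lfloor k/m\rfloor+(\alpha+\beta)/3$.

Finally, $\alpha+\beta\ge(\lfloor(k+1)/m\rfloor-1)_+$. Sum over the components and use Step 2. ∎

**Proof of Theorem B.** Take $L$ as in Lemma 1, and let $L^0$ be $L$ with zero framings. For $k<r$, put $\varphi(k)=v(\{k\}!)$ at $t=\zeta$. With $m$ ranging over $r/p,\dots,r/p^{v(r)}$, the cyclotomic polynomials satisfy
$$\varphi(k)=\sum_m\Bigl\lfloor \frac km\Bigr\rfloor v(\Phi_m(\zeta)),\qquad\sum_mv(\Phi_m(\zeta))=v(\zeta^{r/p}-1)=\frac1{p-1}.$$
Also $\varphi(n+1)=v(r)/2$. The $\Phi_m$ are distinct monic irreducible polynomials, so Proposition 6 gives, for $k_i\le n$,
$$v\bigl(J_{L^0\cup\Gamma}(P_{k_1},\dots,P_{k_\ell})\bigr)\ge\sum_i\left(\varphi(k_i)+\frac13\Bigl(\varphi(k_i+1)-\frac1{p-1}\Bigr)_+\right). \tag{8}$$

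Define $\omega_a$ as in (5), and write $\omega_a=\sum_{k=0}^nw_{a,k}P_k$. Then
$$w_{a,k}=\frac1{2\{1\}\{2k+1\}!}\sum_{j\bmod r}\zeta^{a(j^2-1)}\{j\}\prod_{i=-k}^k\{j+i\}.$$
By [BCL, Proposition 3.1], the sum is divisible by $\{n+1\}!\,\{2k+1\}!/\{k\}!$ in $\mathbb Z[\zeta]$, for every $a$. Hence $v(w_{a,k})\ge v(\mathcal D)-\varphi(k)$. Together with its term in (8), every component contributes at least $v(\mathcal D)$.

If $a=0$, only the constant term in $s^j$ survives the summation. The $q$-binomial theorem gives
$$w_{0,k}=\pm\frac r{\{1\}\{k\}!\{k+1\}!}.$$
Since $\varphi(k+1)\le v(r)/2$, a zero-framed component contributes at least
$$v(\mathcal D)+\frac{v(r)}2-\frac23\varphi(k+1)-\frac1{3(p-1)}\ \ge\ v(\mathcal D)+\frac13\left(\frac{v(r)}2-\frac1{p-1}\right).$$
Now apply (1). ∎

Suppose $p=3$ and $9\nmid r$. For a closed surface $\Sigma_g$ of genus $g\ge2$, the Verlinde formula gives
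$$\tau_r(\Sigma_g\times S^1)=\mathcal D\sum_{j=1}^{n+1}(-r/\{j\}^2)^{g-1}.$$
The term $j=r/3$ has valuation zero, and all others have positive valuation. So the valuation of $\tau_r$ is constant while $b_1=2g+1$ grows.

## 7. Proof of Theorem C

We combine Le's summation method with the Kricker–Spence count of legs used in [CM]. Let $\mathfrak g$ have rank $k$, root lattice $Y$, Weyl vector $\rho$ and $N$ positive roots. Then $2n_{\mathfrak g}=k(p-1)-2N$.

We use the following from [Le, §§1–4]. For strictly dominant $\mu_i\in\rho+Y$, let $Q_L(\mu_1,\dots,\mu_\ell)\in\mathbb Z[q^{\pm1}]$ be the invariant of $L$ with highest weights $\mu_i-\rho$, multiplied by their quantum dimensions. At $q=\zeta$, the surgery sum is
$$F_L=|W|^{-\ell}\sum_{\mu_i\in(\rho+Y)/pY}Q_L(\mu_1,\dots,\mu_\ell).$$
It comes from a modular category whose twists are $\zeta^{(|\mu|^2-|\rho|^2)/2}$. The square root $\mathcal D_{\mathfrak g}$ of its global dimension has order $n_{\mathfrak g}$. As in (1), we normalize $\tau_p^{P\mathfrak g}$ to be $\mathcal D_{\mathfrak g}^{-\ell}F_L$, up to a root of unity.

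The proof of Lemma 1 applies. So assume that $L$ has zero pairwise linking numbers and at least $b_p(M)$ zero framings. Parametrize each $\mu_i$ by a box $\{0,\dots,p-1\}^k$ in root coordinates, translated into the interior of the dominant chamber.

Write $Q_{L^0}=\sum_d(q-1)^dQ_d$. The Kontsevich integral of $L^0$ together with a distant unlink has an expansion in which no dashed component is a chord [CM, Lemma 2.4]. A diagram of degree $d$ therefore has at most $3d/2$ legs.

The trace of an element of PBW degree at most $l$ is a polynomial of degree at most $N+l$ in the highest weight. Applying the $\mathfrak g$ weight system shows that $Q_d$ is a polynomial, and that each of its monomials has degrees $\delta_i$ in $\mu_i$ satisfying
$$d\ge\tfrac23\sum_i(\delta_i-2N)_+.$$
The same inequality holds for its expansion on the boxes in products of binomial coefficients. That expansion has integer coefficients, because $Q_d$ takes integer values.

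We have $\sum_{x=0}^{p-1}\binom xj=\binom p{j+1}$. Hence an integer-valued polynomial of degree at most $\delta$ sums over a box to an integer of order at least $(k(p-1)-\delta)_+$.

Expand each framing factor in powers $(q-1)^j$. The $j$-th coefficient is integer-valued of degree at most $2j$. So each component contributes order at least
$$\tfrac23(\delta-2N)_++j+(k(p-1)-\delta-2j)_+.$$
This is always at least $n_{\mathfrak g}$. For a zero framing we have $j=0$, and it is at least $4n_{\mathfrak g}/3$. Dividing by $\mathcal D_{\mathfrak g}^\ell$ proves the bound.

Finally, $\tau_p^{P\mathfrak g}(T^3)$ is $\mathcal D_{\mathfrak g}$ times the number of simple objects. This is the number of regular $W$-orbits in $Y/pY$, which equals $\prod_i(p-m_i)/|W|$, where $0<m_i<p$ are the exponents of $\mathfrak g$ [Hai, §7]. It is prime to $p$. So $T^3$ has order exactly $n_{\mathfrak g}$, and connected sums of 3-tori give equality. ∎

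## References

* [BCL] A. Beliakova, Q. Chen, T. Le, *On the integrality of the Witten–Reshetikhin–Turaev 3-manifold invariants*, Quantum Topol. 5 (2014). Numbering as in arXiv:1010.4750.
* [CM] T. Cochran, P. Melvin, *Quantum cyclotomic orders of 3-manifolds*, Topology 40 (2001). Numbering as in arXiv:math/9809129.
* [DK] C. De Concini, V. Kac, *Representations of quantum groups at roots of 1*, Progr. Math. 92 (1990).
* [DP] C. De Concini, C. Procesi, *A characteristic free approach to invariant theory*, Adv. Math. 21 (1976).
* [G1] P. Gilmer, *Congruence and quantum invariants of 3-manifolds*, Algebr. Geom. Topol. 7 (2007).
* [G2] P. Gilmer, *Heegaard genus, cut number, weak p-congruence, and quantum invariants*, arXiv:0810.4320.
* [GM] P. Gilmer, G. Masbaum, *Integral lattices in TQFT*, Ann. Sci. École Norm. Sup. 40 (2007).
* [H] K. Habiro, *A unified Witten–Reshetikhin–Turaev invariant for integral homology spheres*, Invent. Math. 171 (2008).
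* [Hai] M. Haiman, *Conjectures on the quotient ring by diagonal invariants*, J. Algebraic Combin. 3 (1994).
* [Har] S. Harvey, *On the cut number of a 3-manifold*, Geom. Topol. 6 (2002).
* [KL] L. Kauffman, S. Lins, *Temperley–Lieb Recoupling Theory and Invariants of 3-Manifolds*, Princeton, 1994.
* [KM] R. Kirby, P. Melvin, *The 3-manifold invariants of Witten and Reshetikhin–Turaev for sl(2,ℂ)*, Invent. Math. 105 (1991).
* [Le] T. Le, *Quantum invariants of 3-manifolds: integrality, splitting, and perturbative expansion*, Topology Appl. 127 (2003).
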